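\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\st}{\;|\;}
\newcommand{\sub}{\subseteq}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\seq}[2]{\langle #1\;|\;#2\rangle}
\newcommand{\lifting}{\mathsf{lifting}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}}
\newcommand{\WRP}{\ensuremath{\mathsf{WRP}}}
\newcommand{\RP}{\ensuremath{\mathsf{RP}}}
\newcommand{\DRP}{\ensuremath{\mathsf{DRP}}}
\newcommand{\IC}{\ensuremath{\mathsf{IC}}}
\newcommand{\IS}{\ensuremath{\mathsf{IS}}}
\newcommand{\IU}{\ensuremath{\mathsf{IU}}}
\newcommand{\UC}{\ensuremath{\mathsf{UC}}}
\newcommand{\intl}{\mathsf{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
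\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Axiom R and internal stationary reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05 03E57 03E65}
\keywords{Axiom R, stationary reflection, internally unbounded models, internally stationary models, mutual stationarity}

\begin{abstract}
It is proved in \ZFC{} that Fleissner's Axiom R is equivalent to the internal reflection principle, which asks that every stationary set of countable sets reflect to a model of size $\omega_1$ by way of elements of that model. Consequently, (1) reflection to internally unbounded models, reflection to internally stationary models and reflection to models of uniform cofinality $\omega_1$ are one and the same principle, (2) this principle follows from the simultaneous reflection of pairs of stationary sets to arbitrary models of size $\omega_1$, and (3) diagonal reflection to arbitrary models implies its internal version. The proofs code the trace of a countable model on $H_\theta$ into its supremum at a larger cardinal.
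\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The weak reflection principle, \WRP, says that every stationary subset of $[H_\theta]^\omega$ remains stationary when restricted to some elementary submodel of size $\omega_1$ that contains $\omega_1$. It is a consequence of Martin's Maximum \cite{FMS}. Many applications need more, namely that this submodel contain a good supply of its own countable subsets. The best known principle of this kind is Fleissner's Axiom R \cite{Fleissner}, which has become a standard hypothesis in set theoretic topology; see \cite{Balogh}, for example. Foreman \& Todor\v{c}evi\'{c} \cite{FT} graded the possible demands on the model into being internally unbounded (\IU), internally stationary (\IS) and internally club (\IC). Each of these classes comes with a reflection principle. There is also the internal reflection principle $\RP_\intl$, in which the countable sets that witness the reflection have to be elements of the model. Thus,
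\[\RP_\IC\implies\RP_\intl\implies\RP_\IS\implies\RP_\IU\implies\WRP,\]
and $\RP_\IU$ is a restatement of Axiom R \cite{FuchinoUsuba}.

Under \CH, the classes \IU, \IS{} and \IC{} coincide. Krueger \cite{Krueger:IAR} showed that in general, they need not, which raises the problem of whether the corresponding principles differ. Cox \cite{Cox:FA} proved that $\RP_\IS$ does not imply $\RP_\IC$. Fuchino \& Usuba \cite{FuchinoUsuba} placed a game principle between $\RP_\intl$ and $\RP_\IU$, and concluded that it is equivalent to Axiom R if \CH{} holds. To my knowledge, it has remained open whether, without \CH, Axiom R implies $\RP_\IS$, let alone $\RP_\intl$.

The purpose of this article is to settle that problem. I will show in \ZFC{} that
\begin{enumerate}[label=(\arabic*)]
\item\label{item:One} Axiom R, $\RP_\IU$, $\RP_\IS$ and $\RP_\intl$ are equivalent, and they are also equivalent to the seemingly weaker principle that only asks the model to have uniform cofinality $\omega_1$,
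\item all of these follow if any two stationary sets reflect simultaneously, with no demand on the model,
\item diagonal reflection, again with no demand on the model, implies internal diagonal reflection.
\end{enumerate}
By \ref{item:One}, the assumption of \CH{} can be dropped from the result of Fuchino and Usuba. I do not settle whether \WRP{} by itself implies Axiom R. I will show that it does unless stationary sets of ordinals also reflect at points of cofinality above $\omega_1$.

The method comes from Fuchs' work \cite{Fuchs} on the subcomplete fragment of the strong reflection principle. His main technical lemma \cite[Lemma 3.5]{Fuchs} replaces a countable model by a copy which is unchanged below a given ordinal $\eta$, which has the same suprema at finitely many large cardinals, and whose supremum at one further cardinal can be steered into any stationary set of ordinals of countable cofinality. He lets the choice of this stationary set depend on the intersection of the model with $\omega_1$, calling this a \emph{correspondence}, and he handles infinitely many cardinals by repeating the step $\omega$ times. My point of departure is that, since nothing moves below $\eta$, the stationary set may depend on the entire trace of the model below $\eta$. If different traces are assigned disjoint stationary sets, then a single ordinal, the supremum, is a code for the trace. A model of uniform cofinality $\omega_1$ may miss many of its countable subsets, but it does not miss such suprema. So it can decode the traces.

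The article proceeds as follows. Section \ref{sec:Principles} introduces the principles and isolates the way in which a model can fail to contain a supremum. Section \ref{sec:Correspondences} extends the notion of a correspondence and proves that liftings of correspondences are stationary. The three results listed above are derived in Section \ref{sec:Consequences}. Section \ref{sec:Limitations} is about what the method yields for \WRP, and Section \ref{sec:Questions} collects some problems.

\section{Reflection to classes of models}
\label{sec:Principles}

\subsection{The principles}

For an uncountable set $A$, I write $[A]^\omega$ for the set of countably infinite subsets of $A$. A set $S\sub[A]^\omega$ is stationary iff for every countable family of finitary functions on $A$, some member of $S$ is closed under all of them. For a regular cardinal $\nu>\omega$, $S^\nu_\omega$ is the set of ordinals below $\nu$ of cofinality $\omega$. I will use the following standard facts without comment; see \cite{Jech}.
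\begin{itemize}
\item If $H\sub A$ are uncountable and $S\sub[H]^\omega$ is stationary, then so is the set $\{x\in[A]^\omega\st x\cap H\in S\}$. If $T\sub[A]^\omega$ is stationary, then so is $\{x\cap H\st x\in T\}\cap[H]^\omega$.
\item Every stationary subset of a regular cardinal $\nu$ splits into $\nu$ many pairwise disjoint stationary sets.
\item If $\theta$ is regular and uncountable, then $[H_\theta]^\omega\sub H_\theta$.
\end{itemize}

\begin{defn}
Let $\theta\ge\omega_2$ be regular. Then $\E_\theta$ is the set of all $X\prec\langle H_\theta,\in\rangle$ with $\omega_1\sub X$ and $|X|=\omega_1$. Let $X\in\E_\theta$ and $S\sub[H_\theta]^\omega$.
\begin{enumerate}[label=(\arabic*)]
\item $S$ \emph{reflects} to $X$ if $S\cap[X]^\omega$ is stationary in $[X]^\omega$.
\item $S$ \emph{reflects internally} to $X$ if $S\cap X\cap[X]^\omega$ is stationary in $[X]^\omega$.
\item $X$ is in \IU, \IS{} or \IC{} if $X\cap[X]^\omega$ is cofinal in $[X]^\omega$, is stationary in $[X]^\omega$, or contains a club in $[X]^\omega$, respectively.
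\item $X$ has \emph{uniform cofinality $\omega_1$}, or is in \UC, if $\cf(\sup(X\cap\nu))=\omega_1$ for every uncountable regular cardinal $\nu\in X$.
\end{enumerate}
\end{defn}

\begin{defn}
Let $\theta\ge\omega_2$ be regular. The principle $\WRP(\theta)$ says that every stationary $S\sub[H_\theta]^\omega$ reflects to some $X\in\E_\theta$. If $X$ can always be found in the class $\Gamma$, then $\RP_\Gamma(\theta)$ holds, and if $X$ can always be found so that $S$ reflects internally to it, then $\RP_\intl(\theta)$ holds.

For a cardinal $1\le n\le\omega_1$, $\WRP_n(\theta)$ says that any $n$ many stationary subsets of $[H_\theta]^\omega$ reflect to a common $X\in\E_\theta$.

When $\theta$ is omitted, the principle is asserted for every regular $\theta\ge\omega_2$.
\end{defn}

If $S$ reflects to $X$, then $S\cap[X]^\omega$ is cofinal in $[X]^\omega$. So any parameter which belongs to all members of $S$ belongs to $X$. For the same reason, nothing is gained or lost by asking $X$ to be an elementary submodel, since $S$ can be shrunk so as to consist of elementary submodels. Note also that every element of $X\in\E_\theta$ of size at most $\omega_1$ is a subset of $X$.

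\begin{obs}
\label{obs:Trivial}
$\IC\sub\IS\sub\IU\sub\UC$, and for every regular $\theta\ge\omega_2$,
\[\RP_\intl(\theta)\implies\RP_\IS(\theta)\implies\RP_\IU(\theta)\implies\RP_\UC(\theta).\]
\end{obs}

\begin{proof}
Only $\IU\sub\UC$ needs an argument. Let $X\in\IU$, and let $\nu\in X$ be regular and uncountable. The set $X\cap\nu$ has no largest element. If it had a countable cofinal subset, then this subset would be contained in a countable $z\in X$, and $\sup(z\cap\nu)$ would be a largest element of $X\cap\nu$.
\end{proof}

\subsection{Axiom R}

\begin{defn}[Fleissner \cite{Fleissner}]
A set $\mathcal{T}\sub[A]^{\omega_1}$ is \emph{tight} if it is cofinal in $[A]^{\omega_1}$ and closed under unions of increasing chains of length $\omega_1$. \emph{Axiom R} says that whenever $|A|\ge\omega_2$, $S\sub[A]^\omega$ is stationary and $\mathcal{T}\sub[A]^{\omega_1}$ is tight, there is a $Y\in\mathcal{T}$ such that $S\cap[Y]^\omega$ is stationary in $[Y]^\omega$.
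\end{defn}

I include the short proof of the following known fact. It also shows that it does not matter whether Axiom R is restricted to sets whose cardinality has uncountable cofinality, as is sometimes done, because $|H_\theta|^\omega=|H_\theta|$.

\begin{fact}[{see \cite{FuchinoUsuba}}]
\label{fact:R}
Axiom R is equivalent to $\RP_\IU$.
\end{fact}

\begin{proof}
For the forward direction, it suffices to see that $\E_\theta\cap\IU$ is tight. It is clearly closed under unions of increasing $\omega_1$-chains. It is cofinal, because any set of size $\omega_1$ is contained in the first term of an increasing chain $\seq{X_\alpha}{\alpha<\omega_1}$ in $\E_\theta$ such that each $X_{\alpha+1}$ contains a cofinal subset of $[X_\alpha]^\omega$, and the union of such a chain is in \IU.

For the converse, let $A$, $S$ and $\mathcal{T}$ be given, and let $\theta$ be sufficiently large. Reflect the stationary set $\{x\in[H_\theta]^\omega\st A,\mathcal{T}\in x\text{ and }x\cap A\in S\}$ to some $X\in\E_\theta\cap\IU$. Then $S\cap[X\cap A]^\omega$ is stationary, so it remains to check that $X\cap A\in\mathcal{T}$. Let $\seq{a_\alpha}{\alpha<\omega_1}$ enumerate $X\cap A$. We choose $t_\alpha\in\mathcal{T}\cap X$ recursively. At stage $\alpha$, let $z\in X$ be countable with $\{a_\alpha\}\cup\{t_\beta\st\beta<\alpha\}\sub z$. By elementarity, there is a $t_\alpha\in\mathcal{T}\cap X$ that contains $(z\cap A)\cup\bigcup(z\cap\mathcal{T})$. The sets $t_\alpha$ form an increasing chain with union $X\cap A$.
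\end{proof}

\subsection{Missing suprema}

The next lemma describes what happens when a model does not contain the supremum of one of its countable sets of ordinals.

\begin{lem}
\label{lem:Gap}
Let $X\in\E_\chi$, and let $\lambda\in X$ be an ordinal. Suppose that $y\sub X\cap\lambda$ is countable and that $\gamma=\sup y\notin X$. Let $\gamma^*=\min(X\setminus\gamma)\le\lambda$ and $\nu=\cf(\gamma^*)$. Then
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{item:GapCof} $\nu\in X$, $\nu\ge\omega_2$ and $\cf(\sup(X\cap\nu))=\omega$,
\item\label{item:GapClub} $\gamma$ belongs to every club subset of $\gamma^*$ that is an element of $X$.
\end{enumerate}
In particular, this situation cannot arise if $X\in\UC$.
\end{lem}

\begin{proof}
Since $\gamma\notin X$, we have that $\gamma$ is a limit ordinal of cofinality $\omega$, that $\gamma<\gamma^*$, and that $\sup(X\cap\gamma^*)=\gamma$. The ordinal $\gamma^*$ is a limit, as otherwise its predecessor would contradict its minimality. Let $f\in X$ be a strictly increasing cofinal function from $\nu$ to $\gamma^*$. If $\nu\le\omega_1$, then the range of $f$ is contained in $X$, which is impossible because $X$ is bounded in $\gamma^*$. So $\nu\ge\omega_2$. By elementarity, $f$ maps $X\cap\nu$ onto a cofinal subset of $X\cap\gamma^*$. Hence $\cf(\sup(X\cap\nu))=\cf(\gamma)=\omega$, which proves \ref{item:GapCof}.

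If $c\in X$ is club in $\gamma^*$, then by elementarity, $c\cap X$ is cofinal in $X\cap\gamma^*$. So $\gamma$ is a limit point of $c$ below $\gamma^*$, which proves \ref{item:GapClub}.
\end{proof}

\section{Correspondences}
\label{sec:Correspondences}

In \cite[Sections 3.2 and 3.3]{Fuchs}, a correspondence assigns stationary sets of ordinals to the pieces of a partition of $\omega_1$. Here, they will be assigned to the individual members of a stationary set of countable sets.

\begin{defn}
\label{def:Correspondence}
Let $H$ be uncountable, let $S\sub[H]^\omega$, and let $K$ be a nonempty set of uncountable regular cardinals with $|S|<\min(K)$. An \emph{$(S,K)$-correspondence} is a sequence $\vec{E}=\seq{E^\nu_s}{\nu\in K,\ s\in S}$ in which each $E^\nu_s$ is a stationary subset of $S^\nu_\omega$. It is \emph{separating} if $E^\nu_s\cap E^\nu_t=\emptyset$ whenever $\nu\in K$ and $s\neq t$.

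If $A$ is a set with $H\cup K\cup\sup(K)\sub A$, then $\lifting(\vec{E},A)$ is the set of all $x\in[A]^\omega$ such that
\[x\cap H\in S\quad\text{and}\quad\sup(x\cap\nu)\in E^\nu_{x\cap H}\ \text{for every }\nu\in x\cap K.\]
\end{defn}

Separating correspondences exist for all such $S$ and $K$, since $|S|<\min(K)$. This section is devoted to the following theorem.

\begin{thm}
\label{thm:Lifting}
In the situation of Definition \ref{def:Correspondence}, if $S$ is stationary in $[H]^\omega$, then $\lifting(\vec{E},A)$ is stationary in $[A]^\omega$.
\end{thm}

Let me say what is new here. When the sets $E^\nu_s$ do not depend on $s$, the theorem is a variant of Foreman and Magidor's theorem on the mutual stationarity of sets of ordinals of countable cofinality \cite[Theorem 7]{FM}; see also Ya'ar \cite{Yaar}. It is the dependence on $s$ that I need. The proof follows the plan of \cite[Sections 3.1 and 3.3]{Fuchs}: a lemma which deals with one more cardinal without spoiling what has been achieved, followed by a construction in $\omega$ steps. Fuchs' lemma only applies to cardinals above $2^\omega$, and I will need $K$ to contain $\omega_2$. On the other hand, I do not need to preserve the isomorphism type of a model. So I replace his use of Barwise theory with a closed game of the kind used by Veli\v{c}kovi\'{c} \cite{Velickovic} and by Foreman \& Magidor \cite{FM}.

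\subsection{A game and a technical lemma}

Fix $H$, $S$, $K$, $\vec{E}$ and $A$ as in the theorem, and fix a countable family $F$ of finitary functions on $A$. We may assume that $F$ contains the constant $\min(K)$. For $y\sub A$, let $\cl(y)$ be the closure of $y$ under $F$. The task is to find an $x\in\lifting(\vec{E},A)$ with $x=\cl(x)$.

A \emph{position} is a triple $p=\langle s,a,b\rangle$ such that $s\in S$, $a$ is a finite subset of $A$, and $b$ is a finite partial function on $K$ with $b(\nu)\in S^\nu_\omega$ for all $\nu\in\dom(b)$. For $\nu\in K$, let $b^*(\nu)=b(\nu)$ if $\nu\in\dom(b)$, and let $b^*(\nu)=\nu$ otherwise. A set $y\sub A$ \emph{obeys} $p$ if
\[y\cap H\sub s\quad\text{and}\quad y\cap\nu\sub b(\nu)\ \text{for all }\nu\in\dom(b).\]

The game $\mathcal{G}(p)$ has $\omega$ rounds. In round $n$, player I chooses
\[\nu_n\in K\cap\cl(s\cup a\cup\{\zeta_i\st i<n\})\quad\text{and}\quad\alpha_n<b^*(\nu_n),\]
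and player II answers with an ordinal $\zeta_n$ such that $\alpha_n\le\zeta_n<b^*(\nu_n)$. Player II wins if $\cl(s\cup a\cup\{\zeta_n\st n<\omega\})$ obeys $p$. Both players always have a legal move. Since the functions in $F$ are finitary, a loss for II shows up after finitely many rounds, so the game is determined, by the Gale--Stewart theorem. Call $p$ \emph{good} if II has a winning strategy in $\mathcal{G}(p)$.

I regard a strategy for player I as a function of the previous moves of player II alone. I extend it to all finite sequences $\vec{\zeta}$ from $A$, giving it the value $\langle\min(K),0\rangle$ where it was undefined. Thus its values are always pairs $\langle\nu,\alpha\rangle$ with $\alpha<\nu\in K$.

\begin{obs}
\label{obs:Move}
Let $p=\langle s,a,b\rangle$ be good. Then $\cl(s\cup a)$ obeys $p$. Moreover, if $\nu\in K\cap\cl(s\cup a)$ and $\alpha<b^*(\nu)$, then there is a $\zeta\in[\alpha,b^*(\nu))$ such that $\langle s,a\cup\{\zeta\},b\rangle$ is good.
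\end{obs}

\begin{proof}
The first part holds because subsets of sets that obey $p$ also obey $p$. For the second part, let $\zeta$ be the answer of a winning strategy to the opening move $\langle\nu,\alpha\rangle$. What remains of the game after this round is $\mathcal{G}(\langle s,a\cup\{\zeta\},b\rangle)$.
\end{proof}

\begin{lem}
\label{lem:Start}
There is an $s\in S$ such that $\langle s,\emptyset,\emptyset\rangle$ is good.
\end{lem}

\begin{proof}
Otherwise, fix for each $s\in S$ a winning strategy $\sigma_s$ for player I in the game $\mathcal{G}(\langle s,\emptyset,\emptyset\rangle)$. For $\nu\in K$ and a finite sequence $\vec{\zeta}$ from $A$, let
\[g(\nu,\vec{\zeta})=\sup\{\alpha\st\exists s\in S\ \ \sigma_s(\vec{\zeta})=\langle\nu,\alpha\rangle\}.\]
As $|S|<\nu$ and $\nu$ is regular, $g(\nu,\vec{\zeta})<\nu$. Since $S$ is stationary, there is a countable $x\sub A$ which is closed under $F$ and $g$ and has $s:=x\cap H\in S$.

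Let II play against $\sigma_s$ by choosing $\zeta_n=g(\nu_n,\langle\zeta_0,\ldots,\zeta_{n-1}\rangle)$. These moves are legal. If $\zeta_0,\ldots,\zeta_{n-1}\in x$, then $\nu_n\in\cl(s\cup\{\zeta_i\st i<n\})\sub x$, and hence $\zeta_n\in x$. So $\cl(s\cup\{\zeta_n\st n<\omega\})$ is contained in $x$, and it meets $H$ in $s$. Player II has won against $\sigma_s$, a contradiction.
\end{proof}

Here is the counterpart of \cite[Lemma 3.5]{Fuchs}.

\begin{lem}
\label{lem:OneStep}
Let $p=\langle s,a,b\rangle$ be good, and let $\nu\in K\setminus\dom(b)$. For $\gamma\in S^\nu_\omega$, let $p_\gamma=\langle s,a,b\cup\{\langle\nu,\gamma\rangle\}\rangle$. Then
\[B=\{\gamma\in S^\nu_\omega\st p_\gamma\text{ is not good}\}\]
is nonstationary in $\nu$.
\end{lem}

\begin{proof}
Suppose $B$ is stationary. Let $\tau$ be a winning strategy for II in $\mathcal{G}(p)$, and for $\gamma\in B$, let $\sigma_\gamma$ be a winning strategy for I in $\mathcal{G}(p_\gamma)$. Let $\Omega$ be a sufficiently large regular cardinal. Since $B$ is stationary, there is an $M\prec H_\Omega$ which has $A$, $F$, $K$, $p$, $\nu$, $\tau$ and $\seq{\sigma_\delta}{\delta\in B}$ as elements, such that $\gamma:=M\cap\nu\in B$.

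We will construct a play $\seq{\nu_n,\alpha_n,\zeta_n}{n<\omega}$ of $\mathcal{G}(p_\gamma)$ in which I follows $\sigma_\gamma$, together with a play $\seq{\nu_n,\alpha'_n,\zeta_n}{n<\omega}$ of $\mathcal{G}(p)$ in which II follows $\tau$. All moves of the second play will be in $M$. Below, $b^*$ refers to the position $p$.

Suppose both plays have been constructed up to round $n$. Let $\vec{\zeta}=\langle\zeta_0,\ldots,\zeta_{n-1}\rangle$ and $\langle\nu_n,\alpha_n\rangle=\sigma_\gamma(\vec{\zeta})$. The set $\cl(s\cup a\cup\{\zeta_i\st i<n\})$ is a countable element of $M$, and so $\nu_n\in M$. We look for an ordinal $\alpha'_n\in M$ with $\alpha_n\le\alpha'_n<b^*(\nu_n)$.

\smallskip
\noindent{\bf Case 1:} $\nu_n\le\nu$.

If $\nu_n<\nu$, then $\alpha_n<\nu_n\in M\cap\nu=\gamma$. If $\nu_n=\nu$, then $\alpha_n<\gamma$ by the rules of $\mathcal{G}(p_\gamma)$. Either way, $\alpha_n\in M$, and we let $\alpha'_n=\alpha_n$.

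\smallskip
\noindent{\bf Case 2:} $\nu_n>\nu$ and $\nu_n\in\dom(b)$.

The ordinal $b(\nu_n)$ is in $M$ and has cofinality $\omega$, so $M$ is cofinal in it. Let $\alpha'_n$ be any element of $M\cap[\alpha_n,b(\nu_n))$.

\smallskip
\noindent{\bf Case 3:} $\nu_n>\nu$ and $\nu_n\notin\dom(b)$.

Let
\[\alpha'_n=\sup\{\alpha\st\exists\delta\in B\ \ \sigma_\delta(\vec{\zeta})=\langle\nu_n,\alpha\rangle\}.\]
This ordinal is definable from elements of $M$. It is at least $\alpha_n$ because $\gamma\in B$, and it is less than $\nu_n$ because $|B|\le\nu<\nu_n$.

\smallskip
In each case, $\langle\nu_n,\alpha'_n\rangle$ is a legal move for I in $\mathcal{G}(p)$. Let $\zeta_n$ be the answer given by $\tau$. Then $\zeta_n\in M$ and $\alpha_n\le\zeta_n<b^*(\nu_n)$. If $\nu_n=\nu$, then in addition $\zeta_n\in M\cap\nu=\gamma$. So $\zeta_n$ is a legal answer in $\mathcal{G}(p_\gamma)$ as well, and the construction continues.

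Finally, let $y=\cl(s\cup a\cup\{\zeta_n\st n<\omega\})$. Since $\tau$ is winning, $y$ obeys $p$. Since $y\sub M$, we have $y\cap\nu\sub\gamma$. Hence $y$ obeys $p_\gamma$, contradicting the choice of $\sigma_\gamma$.
\end{proof}

\subsection{A construction in $\omega$ steps}

\begin{proof}[Proof of Theorem \ref{thm:Lifting}]
Let $s$ be as in Lemma \ref{lem:Start}. For each $\gamma\le\sup(K)$ of cofinality $\omega$, fix an increasing cofinal function $c_\gamma:\omega\to\gamma$. We construct good positions $p_n=\langle s,a_n,b_n\rangle$, with $a_0=b_0=\emptyset$, $a_n\sub a_{n+1}$ and $b_n\sub b_{n+1}$.

At stage $n$, we treat one pair $\langle\nu,k\rangle$ with $\nu\in K\cap\cl(s\cup a_n)$ and $k<\omega$. Only countably many such pairs become available at each stage, so we can arrange that every pair that ever becomes available is eventually treated. If $\nu\in\dom(b_n)$, let $b_{n+1}=b_n$. If not, then by Lemma \ref{lem:OneStep} and the stationarity of $E^\nu_s$, there is a $\gamma\in E^\nu_s$ such that, letting $b_{n+1}=b_n\cup\{\langle\nu,\gamma\rangle\}$, the position $\langle s,a_n,b_{n+1}\rangle$ is good. Now use Observation \ref{obs:Move} to find a $\zeta$ with
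\[c_{b_{n+1}(\nu)}(k)\le\zeta<b_{n+1}(\nu)\]
such that $p_{n+1}=\langle s,a_n\cup\{\zeta\},b_{n+1}\rangle$ is good.

Let $x=\bigcup_{n<\omega}\cl(s\cup a_n)$ and $b=\bigcup_{n<\omega}b_n$. Then $x$ is countable and closed under $F$, and $\dom(b)=x\cap K$. Each $\cl(s\cup a_n)$ obeys $p_n$, and these sets increase with $n$. It follows that $x\cap H=s$ and that $x\cap\nu\sub b(\nu)$ for all $\nu\in x\cap K$. As all pairs $\langle\nu,k\rangle$ were treated, $x\cap\nu$ is cofinal in $b(\nu)$. So $\sup(x\cap\nu)=b(\nu)\in E^\nu_s$, and $x\in\lifting(\vec{E},A)$.
\end{proof}

\section{Consequences}
\label{sec:Consequences}

\subsection{Internal reflection}

Let $\theta\ge\omega_2$ be regular. For the rest of this section, let $\lambda=|H_\theta|^+$ and $\chi=\lambda^+$. Fix a sequence $\vec{E}=\seq{E_s}{s\in[H_\theta]^\omega}$ of pairwise disjoint stationary subsets of $S^\lambda_\omega$. Note that $H_\theta$ and $\vec{E}$ are elements of $H_\chi$. For $S\sub[H_\theta]^\omega$, let
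\[S^*=\{x\in[H_\chi]^\omega\st\theta,\lambda,\vec{E}\in x,\ x\cap H_\theta\in S\text{ and }\sup(x\cap\lambda)\in E_{x\cap H_\theta}\}.\]

\begin{lem}
\label{lem:Decode}
Let $S\sub[H_\theta]^\omega$ be stationary.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{item:StarStat} $S^*$ is stationary in $[H_\chi]^\omega$.
\item\label{item:StarInt} If $S^*$ reflects to $X\in\E_\chi\cap\UC$, then $X\cap H_\theta\in\E_\theta$, and $S$ reflects internally to $X\cap H_\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|S|\le|H_\theta|<\lambda$, so the restriction of $\vec{E}$ to $S$ is an $(S,\{\lambda\})$-correspondence. The set $S^*$ is the intersection of its lifting to $H_\chi$ with a club. Thus \ref{item:StarStat} follows from Theorem \ref{thm:Lifting}.

For \ref{item:StarInt}, let $W=X\cap H_\theta$. As $S^*$ reflects to $X$, we have $\theta,\lambda,\vec{E}\in X$, and in particular $W\in\E_\theta$. The set
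\[R=\{x\cap H_\theta\st x\in S^*\cap[X]^\omega\}\]
is a subset of $S$, and it is stationary in $[W]^\omega$. It suffices to show that $R\sub W$.

So let $x\in S^*\cap[X]^\omega$, $s=x\cap H_\theta$ and $\gamma=\sup(x\cap\lambda)$. By Lemma \ref{lem:Gap}, $\gamma\in X$. Now $s$ is the unique $t$ with $\gamma\in E_t$. It is therefore definable from $\gamma$ and $\vec{E}$, and so $s\in X$. Since also $s\in H_\theta$, we get $s\in W$.
\end{proof}

This is all that is needed for the main result.

\begin{thm}
\label{thm:Main}
For every regular $\theta\ge\omega_2$, $\RP_\UC(|H_\theta|^{++})$ implies $\RP_\intl(\theta)$. Hence, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Axiom R,
\item $\RP_\UC$,
\item $\RP_\IU$,
\item $\RP_\IS$,
\item $\RP_\intl$.
\end{enumerate}
\end{thm}

\begin{proof}
Given a stationary $S\sub[H_\theta]^\omega$, reflect $S^*$ to a model in $\E_\chi\cap\UC$ and apply Lemma \ref{lem:Decode}. This proves the first statement. The equivalences follow from it, together with Observation \ref{obs:Trivial} and Fact \ref{fact:R}.
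\end{proof}

The model $X\cap H_\theta$ obtained in this way contains stationarily many of its countable subsets, namely the traces of the members of $S^*$. Nothing is claimed about the other countable subsets, and by the result of Cox quoted in the introduction, $\RP_\IC$ cannot be added to the list.

\subsection{Simultaneous and diagonal reflection}

I will now show that uniform cofinality can itself be enforced by the reflection of a single stationary set. This is where Theorem \ref{thm:Lifting} is needed for many cardinals at once.

\begin{lem}
\label{lem:Separating}
Let $\mu\ge\omega_2$ be regular, and let $\vec{D}$ be a separating $(S,K)$-correspondence, where $S\sub[H]^\omega$, $\omega_1\sub H\sub H_\mu$ and $K\sub\mu$. If $\lifting(\vec{D},H_\mu)$ reflects to $X\in\E_\mu$, then $\cf(\sup(X\cap\nu))=\omega_1$ for every $\nu\in X\cap K$.
\end{lem}

\begin{proof}
Suppose not, and let $y$ be a countable cofinal subset of $X\cap\nu$. Let $x\in\lifting(\vec{D},H_\mu)$ be such that $y\cup\{\nu\}\sub x\sub X$. Choose $\xi\in\omega_1\setminus x$, and let $x'\in\lifting(\vec{D},H_\mu)$ be such that $x\cup\{\xi\}\sub x'\sub X$. Then $x\cap H\neq x'\cap H$, but
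\[\sup(x\cap\nu)=\sup(X\cap\nu)=\sup(x'\cap\nu)\]
belongs both to $D^\nu_{x\cap H}$ and to $D^\nu_{x'\cap H}$. So $\vec{D}$ is not separating.
\end{proof}

\begin{lem}
\label{lem:U}
There is a stationary set $U\sub[H_\chi]^\omega$ such that every $X\in\E_\chi$ to which $U$ reflects is in \UC.
\end{lem}

\begin{proof}
Let $H=\omega_1$, and let $S=\omega_1\setminus\omega$, viewed as a club subset of $[\omega_1]^\omega$. Let $K$ be the set of regular cardinals in $[\omega_2,\chi)$. Since $|S|=\omega_1$, there is a separating $(S,K)$-correspondence $\vec{D}$. Its lifting $U$ to $H_\chi$ is stationary, by Theorem \ref{thm:Lifting}. If $U$ reflects to $X$, then Lemma \ref{lem:Separating} takes care of all regular $\nu\ge\omega_2$ in $X$, and the case $\nu=\omega_1$ is trivial.
\end{proof}

\begin{thm}
\label{thm:Simultaneous}
Let $1\le n\le\omega_1$ be a cardinal. If $\WRP_{n+1}$ holds, then for every regular $\theta\ge\omega_2$, any $n$ many stationary subsets of $[H_\theta]^\omega$ reflect internally to a common $W\in\E_\theta$. In particular, $\WRP_2$ implies $\RP_\intl$ and Axiom R.
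\end{thm}

\begin{proof}
Given $\seq{S_i}{i<n}$, let $X\in\E_\chi$ be such that $U$ and all the sets $S_i^*$ reflect to $X$. Then $X\in\UC$ by Lemma \ref{lem:U}, and $W=X\cap H_\theta$ works, by Lemma \ref{lem:Decode}.
\end{proof}

Here, $n+1$ is the cardinal sum. So for $n=\omega$ and $n=\omega_1$, the principle $\WRP_n$ is equivalent to its own internal version.

Since the map $S\mapsto S^*$ is definable from $\vec{E}$, the same argument applies to diagonal reflection, which was introduced by Cox \cite{Cox:DRP}. I state it with no approachability requirement on the model.

\begin{defn}
The principle $\DRP^-$ says that for every regular $\theta\ge\omega_2$, every sufficiently large regular $\Omega$ and every $q\in H_\Omega$, there is a $Y\in\E_\Omega$ with $q,\theta\in Y$ such that every stationary $S\sub[H_\theta]^\omega$ with $S\in Y$ reflects to $Y\cap H_\theta$. The principle $\DRP_\intl$ says the same, with ``reflects internally'' in place of ``reflects.''
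\end{defn}

\begin{thm}
\label{thm:Diagonal}
$\DRP^-$ is equivalent to $\DRP_\intl$.
\end{thm}

\begin{proof}
Assume $\DRP^-$. Given $\theta$, let $\Omega$ be large enough for the instance of $\DRP^-$ at $\chi$, and large enough that $\mathcal{P}(H_\chi)\in H_\Omega$. Given $q\in H_\Omega$, apply this instance to the parameter $\langle q,\theta,\vec{E},U\rangle$, obtaining $Y$. Let $X=Y\cap H_\chi\in\E_\chi$. Since $U\in Y$, it reflects to $X$, and so $X\in\UC$. If $S\in Y$ is a stationary subset of $[H_\theta]^\omega$, then $S^*\in Y$, so $S^*$ reflects to $X$. By Lemma \ref{lem:Decode}, $S$ reflects internally to $X\cap H_\theta=Y\cap H_\theta$. The converse is trivial.
\end{proof}

\section{Limitations: the weak reflection principle}
\label{sec:Limitations}

With only \WRP{} at hand, there is no obvious way to reflect $U$ and $S^*$ to the same model, and their intersection need not be stationary. A correspondence can control the cofinality of the model at all cardinals above $|H_\theta|$, but below that, the suprema are dictated by $S$. Some obstacle of this kind is to be expected, since Krueger \cite{Krueger:WRP} has shown that the weak reflection principle for subsets of $[\omega_2]^\omega$ does not imply that such sets reflect at ordinals of cofinality $\omega_1$. However, a low cardinal of the wrong cofinality can only do harm if the coding ordinals reflect at points of that cofinality.

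\begin{thm}
\label{thm:WRP}
Let $\theta\ge\omega_2$ and $\lambda>|H_\theta|$ be regular. Suppose there is a stationary $E\sub S^\lambda_\omega$ such that $E\cap\delta$ is nonstationary in $\delta$ whenever $\delta<\lambda$ and $\omega_2\le\cf(\delta)\le|H_\theta|$. Then $\WRP(\lambda^+)$ implies $\RP_\intl(\theta)$.
\end{thm}

\begin{proof}
Let $\chi=\lambda^+$, let $S\sub[H_\theta]^\omega$ be stationary, and let $K$ be the set of regular cardinals $\nu$ with $|H_\theta|<\nu\le\lambda$. Choose a separating $(S,K)$-correspondence $\vec{D}$ with $D^\lambda_s\sub E$ for all $s\in S$. Note that $\vec{D}\in H_\chi$. By Theorem \ref{thm:Lifting}, the set
\[T=\{x\in\lifting(\vec{D},H_\chi)\st\theta,\lambda,E,\vec{D}\in x\}\]
is stationary. Let it reflect to $X\in\E_\chi$. Then $\theta,\lambda,E,\vec{D}\in X$.

I claim that for every $x\in T\cap[X]^\omega$, the ordinal $\gamma=\sup(x\cap\lambda)$ is in $X$. Suppose not, and let $\gamma^*$ and $\nu=\cf(\gamma^*)\le\lambda$ be as in Lemma \ref{lem:Gap}. Then $\nu\in X$, $\nu\ge\omega_2$ and $\cf(\sup(X\cap\nu))=\omega$. By Lemma \ref{lem:Separating}, $\nu\notin K$. So $\omega_2\le\nu\le|H_\theta|$, and in particular $\gamma^*<\lambda$. By assumption and elementarity, there is a club $c\sub\gamma^*$ in $X$ which is disjoint from $E$. By Lemma \ref{lem:Gap}, $\gamma\in c$. But $\gamma\in D^\lambda_{x\cap H_\theta}\sub E$, a contradiction.

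It follows that for each such $x$, the trace $x\cap H_\theta$ is in $X$, being the unique $s\in S$ with $\sup(x\cap\lambda)\in D^\lambda_s$. These traces form a stationary subset of $[X\cap H_\theta]^\omega$, so $S$ reflects internally to $X\cap H_\theta$.
\end{proof}

\begin{cor}
\label{cor:Dichotomy}
Assume \WRP. Then at least one of the following holds.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Axiom R.
\item\label{item:HighReflection} There is a cardinal $\mu$ such that for every regular $\lambda>\mu$ and every stationary $E\sub S^\lambda_\omega$, there is a $\delta<\lambda$ with $\omega_2\le\cf(\delta)\le\mu$ such that $E\cap\delta$ is stationary in $\delta$.
\end{enumerate}
\end{cor}

\begin{proof}
If Axiom R fails, then $\RP_\intl(\theta)$ fails for some $\theta$, by Theorem \ref{thm:Main}. By Theorem \ref{thm:WRP}, $\mu=|H_\theta|$ is as in \ref{item:HighReflection}.
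\end{proof}

\section{Questions}
\label{sec:Questions}

The questions below are grouped by the section that gives rise to them.

Section \ref{sec:Correspondences}: Fuchs \cite{Fuchs} shows, under assumptions on cardinal arithmetic, that the liftings of his correspondences are spread out, which is much stronger than being stationary. Theorem \ref{thm:Lifting} makes no such assumptions, but it only gives stationarity. Suppose that $S$ is spread out and $K$ is arbitrary. Is the lifting of every $(S,K)$-correspondence spread out?

Section \ref{sec:Consequences}: the proof of Theorem \ref{thm:Main} uses reflection at a cardinal above $|H_\theta|$ in order to obtain internal reflection at $\theta$. I have not determined the exact level by level implications between $\RP_\UC(\theta)$, $\RP_\IU(\theta)$, $\RP_\IS(\theta)$ and $\RP_\intl(\theta)$. Also, Theorem \ref{thm:Simultaneous} spends one of the stationary sets on $U$. For finite $n\ge2$, does $\WRP_n$ already imply that any $n$ stationary sets reflect internally to a common model?

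Section \ref{sec:Limitations}: the main remaining problem is the case $n=1$ of the last question, that is, whether \WRP{} implies Axiom R. A counterexample would have to be a model in which $\WRP_2$ fails, by Theorem \ref{thm:Simultaneous}, and in which all stationary sets of ordinals of countable cofinality in sufficiently large regular cardinals reflect at points of cofinality at least $\omega_2$, by Corollary \ref{cor:Dichotomy}.

\begin{thebibliography}{10}

\bibitem{Balogh}
Z.~Balogh.
\newblock Locally nice spaces and {A}xiom {R}.
\newblock {\em Topology and its Applications}, 125, 2002.

\bibitem{Cox:DRP}
S.~Cox.
\newblock The diagonal reflection principle.
\newblock {\em Proceedings of the American Mathematical Society}, 140, 2012.

\bibitem{Cox:FA}
S.~Cox.
\newblock Forcing axioms, approachability, and stationary set reflection.
\newblock {\em Journal of Symbolic Logic}, 86, 2021.

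\bibitem{Fleissner}
W.~G. Fleissner.
\newblock Left separated spaces with point-countable bases.
\newblock {\em Transactions of the American Mathematical Society}, 294, 1986.

\bibitem{FM}
M.~Foreman and M.~Magidor.
\newblock Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\varkappa(\lambda)$.
\newblock {\em Acta Mathematica}, 186:271--300, 2001.

\bibitem{FMS}
M.~Foreman, M.~Magidor, and S.~Shelah.
\newblock Martin's maximum, saturated ideals, and non-regular ultrafilters. {P}art {I}.
\newblock {\em Annals of Mathematics}, 127(1):1--47, 1988.

\bibitem{FT}
M.~Foreman and S.~Todor\v{c}evi\'{c}.
\newblock A new {L}\"{o}wenheim-{S}kolem theorem.
\newblock {\em Transactions of the American Mathematical Society}, 357, 2005.

\bibitem{FuchinoUsuba}
S.~Fuchino and T.~Usuba.
\newblock A reflection principle formulated in terms of games.
\newblock {\em RIMS K\^{o}ky\^{u}roku}, 1895, 2014.

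\bibitem{Fuchs}
G.~Fuchs.
\newblock Canonical fragments of the strong reflection principle.
\newblock {\em Journal of Mathematical Logic}, 21(3):2150023, 2021.
\newblock References are to the arXiv version of September 2020.

\bibitem{Jech}
T.~Jech.
\newblock {\em Set Theory. The Third Millennium Edition}.
\newblock Springer, 2003.

\bibitem{Krueger:IAR}
J.~Krueger.
\newblock Internal approachability and reflection.
\newblock {\em Journal of Mathematical Logic}, 8, 2008.

\bibitem{Krueger:WRP}
J.~Krueger.
\newblock On the weak reflection principle.
\newblock {\em Transactions of the American Mathematical Society}, 363, 2011.

\bibitem{Velickovic}
B.~Veli\v{c}kovi\'{c}.
\newblock Forcing axioms and stationary sets.
\newblock {\em Advances in Mathematics}, 94, 1992.

\bibitem{Yaar}
U.~Ya'ar.
\newblock Iterated club shooting and the stationary-logic constructible model.
\newblock Preprint at arXiv:2209.10247, 2022.

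\end{thebibliography}
\end{document}
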